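\documentclass[twocolumn,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Equilibrium for an Arbitrary Statistical Interaction and the Range of Validity of the Thermodynamic Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the equilibrium of a generalized ideal gas whose statistical interaction is a positive local term plus a bounded kernel of arbitrary strength, sign and symmetry. The known integral equations must be supplemented by a source carried by the momenta at which no single-particle states are left. For a stable gas this source is absent for all dispersion laws if and only if the interaction obeys the {\it maximum principle} of potential theory. The equations then have a unique solution and the pressure is analytic. Otherwise they overestimate the pressure for some dispersion laws, and the gas has a phase transition. The same pressure is derived from the Bethe equations with any bounded smooth phase shift, counting the solutions whose counting function is increasing. The criterion is verified for the hyperbolic Sutherland kernel at all repulsive couplings. A gas which violates it is solved exactly and freezes at a finite temperature.
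\end{abstract}

\maketitle

Haldane's proposal to characterize identical particles by the rate at which they use up single-particle states \cite{H} leads to a solvable statistical mechanics \cite{I-B,Wu}. If particles of one momentum may remove states of other momenta, one obtains generalized ideal gases. Their equilibrium conditions were recognized \cite{BWu,I-PRL} as the thermodynamic Bethe ansatz (TBA) equations of Yang and Yang \cite{YY}.

Isakov \cite{I} formulated these gases in terms of a variable number of bosonic or fermionic single-particle states. His main result is a pair of integral equations, for the distribution of particles over the states and of the states over momenta, which are to determine the equilibrium for a general statistical interaction.

Rigorous results on such equations concern particular interactions or give sufficient conditions. For the $\delta$-function Bose gas a solution was constructed in Ref.~\cite{YY}, and Dorlas, Lewis and Pul\'e \cite{DLP} proved that it gives the pressure. Existence and uniqueness for classes of TBA equations were obtained by contraction arguments \cite{FKS,HR}; on finitely many species see Ref.~\cite{AI}. H\"ubner and Doyon \cite{HD} proved that the density of states is positive under a norm bound on the interaction. For the Green kernel of soliton gases, Kuijlaars and Tovbis \cite{KT} obtained nonnegativity from potential theory. We know of no necessary and sufficient condition, and of no replacement for the equations where they fail.

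Let the momenta range over a compact metric space $K$. The bare states are described by a $\sigma$-finite measure $m$, positive on nonempty open sets. Examples are a finite set of levels, a Brillouin zone, and the line closed by the points $\pm\infty$ with $dm=dk/2\pi$. We write the bosonic statistical interaction as $g^b=a\delta+t$. Here $a>0$, and $t(k,k')$ is a Borel function, continuous in $k$, with $\tau\equiv\sup|t|<\infty$. For finite $K$ this includes every real matrix. For an integrable particle distribution $\rho\ge0$ put
\begin{equation}
\begin{gathered}
(T\rho)(k)=\int t(k,k')\rho(k')\,dm(k'),\\
d=1-T\rho,\qquad h=d-a\rho .
\end{gathered}
\label{d}
\end{equation}
The densities of bosonic and fermionic states of Ref.~\cite{I} are $h$ and $h+\rho$. We call $\rho$ {\it admissible} if $h\ge0$ almost everywhere. The continuous function $d$ is then nonnegative on all of $K$.

Let the weight $x(k)=e^{\beta(\mu-\varepsilon_k)}>0$ be bounded and integrable. The entropy of Ref.~\cite{I} gives for $\beta$ times the pressure
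\begin{equation}
P(x)=\sup_\rho\Phi_x(\rho),\quad
\Phi_x(\rho)=\int[s(\rho,h)+\rho\ln x]\,dm,
\label{P}
\end{equation}
where $s(\rho,h)=(\rho+h)\ln(\rho+h)-\rho\ln\rho-h\ln h$ and $\rho$ is admissible. A maximizer is called an {\it equilibrium}. Define $F(u)>0$ by
\begin{equation}
u=\ln(1-e^{-F})+aF .
\label{F}
\end{equation}
For a finite measure $\lambda$ let $(T^*\lambda)(k')=\int t(k,k')\,d\lambda(k)$, and identify an integrable function $p$ with the measure $pm$. Isakov's equations then read
\begin{gather}
p=F(u),\qquad u=\ln x-T^*p,\label{tba}\\
d=1-T(nd),\qquad n=F'(u),\label{dress}
\end{gather}
with $\rho=nd$ and $P=\int p\,dm$. His bosonic and fermionic distributions are $e^p-1$ and $1-e^{-p}$. For $a=1$ one has $F(u)=\ln(1+e^u)$, and (\ref{tba}) is the TBA equation.

Equations (\ref{tba}) and (\ref{dress}) are stationarity conditions, and nothing in them keeps the number of states $d$ nonnegative. In this paper we solve the problem (\ref{P}) for every interaction of the above form (statement I). We find exactly which interactions allow the solution to be given by (\ref{tba}) and (\ref{dress}) (statement II). We then derive (\ref{P}) from the Bethe equations, extending the theorem of Ref.~\cite{DLP} to a general phase shift (statement III). Below, $C$ denotes constants which may change from line to line.

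{\it Equilibrium for an arbitrary statistical interaction.} ---
We need three elementary facts.

First, $F(u)=f(e^u)$, where $f$ is inverse to $p\mapsto e^{ap}(1-e^{-p})$. Thus $f$ is analytic near $[0,\infty)$, with $f(0)=0$ and $f'>0$. For $u$ bounded from above, $F$ and $F'$ therefore lie between positive multiples of $e^u$, and $F''\le Ce^u$. Moreover, $1/F'=a+1/(e^F-1)$, so $F'$ increases from $0$ to $1/a$.

Second, Gibbs' inequality $s(\rho,h)\le-\rho\ln q-h\ln(1-q)$ with $q=1-e^{-F(u)}$ gives, for $0\le a\rho\le d$,
\begin{equation}
r_u(\rho,d)\equiv d\,F(u)-s(\rho,d-a\rho)-\rho u\ge0 ,
\label{r}
\end{equation}
with equality exactly when $\rho=d\,F'(u)$. In particular, $\Phi_x$ is well defined in $[-\infty,\infty)$.

Third, for integrable $n$ the operator $Tn:e\mapsto T(ne)$ is compact from $L^\infty$ to the space $C(K)$ of continuous functions. Indeed, the image of the unit ball is equicontinuous by dominated convergence.

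Call a finite positive measure $\lambda$ a {\it supersolution} if
\begin{equation}
\nu\equiv\lambda-F(u)m\ge0,\qquad u=\ln x-T^*\lambda .
\label{super}
\end{equation}
For admissible $\rho$ we have $\int\rho\,(\ln x-u)\,dm=\int(1-d)\,d\lambda$, and hence
\begin{equation}
\lambda(K)-\Phi_x(\rho)=\int r_u(\rho,d)\,dm+\int d\;d\nu .
\label{gap}
\end{equation}
Both terms on the right are nonnegative, so $P\le\lambda(K)$.

To show that this bound is attained when $P<\infty$, we use the perturbation method of convex duality \cite{ET}. For $b\in C(K)$ let $V(b)$ be the supremum in (\ref{P}) with $h=b-a\rho-T\rho\ge0$. The function $s$ is concave, homogeneous of degree one, and increasing in $h$, and $V$ inherits these properties. Also $V(1)=P$, and $V(b)\ge0$ for $b\ge0$. Thus $0\le V\le2P$ on the ball $\|b-1\|_\infty\le1$.

By the Hahn--Banach theorem there is a continuous linear functional $\lambda$ with $V(b)\le P+\lambda(b-1)$ for all $b$. Constant $b$ give $\lambda(1)=P$, so that $V(b)\le\lambda(b)$. It follows that $\lambda$ is a positive measure of mass $P$. Define $u$ by (\ref{super}). For any continuous $e\ge0$, take $\rho=eF'(u)$ and $b=e+T\rho$. The case of equality in (\ref{r}) gives
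$$
\int eF(u)\,dm+\lambda(T\rho)\le V(b)\le\lambda(e)+\lambda(T\rho).
$$
Hence $\lambda\ge F(u)m$, and $\lambda$ is a supersolution.

Next suppose that $P(e^\delta x)<\infty$ for some $\delta>0$, and let $\rho_j$ be a maximizing sequence. Since
\begin{equation}
\delta\int\rho_j\,dm\le P(e^\delta x)-\Phi_x(\rho_j),
\label{N}
\end{equation}
the functions $d_j=1-T\rho_j$ are uniformly bounded. For the measure $\lambda$ just found, both integrals in (\ref{gap}) tend to zero. Put $n=F'(u)$. Inequality (\ref{r}) with $u\pm\eta$ in place of $u$, $0<\eta\le1$, gives
$$
|\rho_j-nd_j|\le\eta^{-1}r_u(\rho_j,d_j)+C\eta x .
$$
Therefore $\rho_j-nd_j\to0$ in $L^1$, and $d_j-1+T(nd_j)\to0$ uniformly. As $Tn$ is compact, a subsequence of $d_j$ converges uniformly. Its limit satisfies $d\ge0$, $d=1-T(nd)$ and $\int d\;d\nu=0$. By (\ref{gap}), $nd$ is an equilibrium. We have proved the following statement.

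\smallskip
(I) {\it For every interaction, $P(x)$ is the least mass of a supersolution, and is infinite if there is none. An equilibrium exists if $P(e^\delta x)<\infty$ for some $\delta>0$. When $P$ is finite, the equilibria are exactly the distributions $\rho=F'(u)d$ obtained from}
\begin{equation}
\begin{gathered}
u=\ln x-T^*[F(u)m+\nu],\\
d=1-T[F'(u)d\,],\\
d\ge0,\qquad\nu\ge0,\qquad\int d\;d\nu=0,
\end{gathered}
\label{new}
\end{equation}
{\it and}
\begin{equation}
P=\int F(u)\,dm+\nu(K).
\label{newP}
\end{equation}

The new unknown is the finite measure $\nu$, which lives where the single-particle states are exhausted. By (\ref{gap}), any equilibrium and any least supersolution together satisfy (\ref{new}). Every solution of (\ref{tba}) is a supersolution, so the TBA can only overestimate the pressure.

{\it Statistical interactions obeying the maximum principle.} ---
We say that $g^b$ obeys the {\it maximum principle} if, for every integrable $\rho\ge0$,
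\begin{equation}
\begin{gathered}
a\rho+T\rho\le1\ \text{ a.e. on }\{\rho>0\}\\
\Longrightarrow\quad T\rho\le1\ \text{ on }K .
\end{gathered}
\label{MP}
\end{equation}
In words, a distribution which overfills none of the occupied levels cannot leave a negative number of states at an empty one. This is Frostman's principle of potential theory \cite{Land} for the kernel $g^b$. A closely related matrix condition is known in linear complementarity theory \cite{PC}.

Fix a weight $\bar x$, for instance $e^{-\beta k^2}$. Assume that the gas is {\it stable}, that is, $P(c\bar x)<\infty$ for all $c>0$. Let $\mathcal X$ be the set of weights $\bar xe^v$ with $v$ bounded and Borel. By a {\it filling} we mean a function $n$ with $0\le n\le C\bar x$ and $\sup n<1/a$.

\smallskip
(II) {\it For a stable gas the following are equivalent.}

(i) {\it The maximum principle holds.}

(ii) {\it For every filling, $1+Tn$ is invertible on $C(K)$, and $(1+Tn)^{-1}1$ is strictly positive.}

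(iii) {\it For every $x\in\mathcal X$, Eqs.~(\ref{tba}) and (\ref{dress}) have a solution with $d\ge0$.}

(iv) {\it For every $x\in\mathcal X$, Eq.~(\ref{tba}) has a solution with $\int p\,dm=P(x)$.}

(v) {\it For every $x\in\mathcal X$ and bounded Borel $v$, $P(xe^{\xi v})$ is real analytic in $\xi$ on the whole real line.}

{\it If they hold, the solution of (\ref{tba}) and (\ref{dress}) and the equilibrium are unique.}
\smallskip

Assume (i). The main step is to show that, for any filling,
\begin{equation}
\begin{gathered}
d=1-T(nd),\quad d\ge0\quad\Longrightarrow\\
\min d>0\ \text{ and }\ 1+Tn\text{ is invertible}.
\end{gathered}
\label{key}
\end{equation}
Suppose that $d(k_0)=0$. Put $\rho=nd$ and $\kappa=\inf(1-an)>0$, so that $a\rho+T\rho\le1-\kappa d$. Let $\rho_\gamma$ equal $\rho$ where $d>\gamma$ and vanish elsewhere. As $\gamma\to0$,
$$
\|T(\rho-\rho_\gamma)\|_\infty\le\tau\gamma\int_{0<d\le\gamma}n\,dm=o(\gamma).
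$$
Hence $a\rho_\gamma+T\rho_\gamma\le1-\kappa\gamma+o(\gamma)$ on $\{\rho_\gamma>0\}$, whereas $T\rho_\gamma(k_0)=1-o(\gamma)$. For small $\gamma$ the distribution $\rho_\gamma/(1-\kappa\gamma/2)$ violates (\ref{MP}). So $\min d>0$.

If $1+Tn$ annihilated some $e\ne0$, then $d+ce$ with a suitable real $c$ would be a nonnegative solution having a zero. This has just been excluded, and the Fredholm alternative completes the proof of (\ref{key}).

To obtain (ii), consider the set of $\sigma\in[0,1]$ for which $d=1-\sigma T(nd)$ has a nonnegative solution $d_\sigma$. It contains $0$ and is open by (\ref{key}). By compactness of $Tn$ it is also closed, provided that $d_\sigma$ stays bounded.

If it did not, a subsequence of $d_\sigma/\|d_\sigma\|_\infty$ would converge to some $e\ge0$, $e\neq0$, with $e=-T\rho$ and $\rho=\sigma ne$. For every $c>0$ the distribution $c\rho$ would then be admissible, with $h\ge c\kappa e$. Using $s(\rho,h)\ge\rho\ln(h/\rho)$ and $n\le C\bar x$, we would get
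$$
\Phi_{c'\bar x}(c\rho)\ge c\ln(c'\kappa/C)\int\rho\,dm .
$$
For $c'>C/\kappa$ this is unbounded in $c$, contrary to stability. Thus $\sigma=1$ belongs to the set, and (ii) follows from (\ref{key}).

For $x\in\mathcal X$, statement (I) provides a solution of (\ref{new}), and $F'(u)$ is a filling. By (\ref{key}), $d>0$, so $\nu=0$. This is (iii), and (iii) implies (iv) by (I).

For uniqueness, take any solution of (\ref{tba}), with its function $\tilde u$. By (ii) it yields $\tilde d>0$, and hence an equilibrium $F'(\tilde u)\tilde d$. Pairing this equilibrium with the first supersolution in (\ref{gap}) gives $F'(\tilde u)=F'(u)$. So $\tilde u=u$, and then $\tilde d=d$ by (ii). Every equilibrium satisfies (\ref{dress}) with this $u$, so the equilibrium is unique too.

For (v), write (\ref{tba}) as $p-f(xe^{-T^*p})=0$. Since $f(y)/y$ is analytic near $[0,\infty)$, the left side is an analytic map from a neighborhood of the solution in $(L^1\cap L^\infty)\times L^1$ to $L^1$. Its derivative in $p$ is $1+nT^*$. The adjoint of this operator is $1+Tn$ on $L^\infty$, which is invertible by (ii), because its null vectors are continuous.

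The implicit function theorem now gives a solution $p$ analytic in $x$. The corresponding $d$ stays positive for nearby weights, so $P=\int p\,dm$ there by (I). This proves (v). The argument also gives analyticity in $\beta$ and $\mu$ whenever $e^{-\beta'\varepsilon}$ is integrable for some $\beta'<\beta$.

{\it Statistical interactions violating the maximum principle.} ---
We now show that (ii)--(v) all fail if (i) fails. Let $\rho_0$ violate (\ref{MP}). It is bounded, since $a\rho_0\le1+\tau\|\rho_0\|_1$. Restrict it to $\{\bar x>\eta\}$ with $\eta$ small, and divide by the maximum of its image under $T$. We obtain $\rho_1\le C\bar x$ and $0<\kappa<1$ with
$$
\max T\rho_1=1,\qquad a\rho_1+T\rho_1\le1-\kappa\ \text{ on }\{\rho_1>0\}.
$$
For $|c-1|\le\kappa/2$ and small $\sigma>0$ put
$$
d=(1+\sigma T\bar x)^{-1}(1-cT\rho_1).
$$
As $\sigma\to0$, this tends uniformly to $1-cT\rho_1$, whose minimum is $1-c$. For small $\sigma$ we can therefore choose $c$ so that $\min d=0$, while $d-ac\rho_1\ge\kappa/4$ on $\{\rho_1>0\}$. Set
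$$
n=\sigma\bar x+c\rho_1/d ,
$$
the last term being zero where $\rho_1=0$. For small $\sigma$ this is a filling, and $d=1-T(nd)$. As $d$ vanishes at some $k_0$, (ii) fails.

Define $u$ by $F'(u)=n$. Then $u-\ln\bar x$ is bounded. For real $\xi$ consider the weights $x_\xi\in\mathcal X$ given by
\begin{equation}
\ln x_\xi=u+T^*F(u)+\xi\,t(k_0,\cdot).
\label{ray}
\end{equation}
For $\xi\ge0$, Eqs.~(\ref{new}) are solved by this $u$ and $d$ with $\nu=\xi\delta_{k_0}$. The same distribution $nd$ is thus an equilibrium along the whole half-line, and
\begin{equation}
P(x_\xi)=P(x_0)+\xi\qquad(\xi\ge0).
\label{lin}
\end{equation}
If $P(x_\xi)$ were analytic for all real $\xi$, (\ref{lin}) would hold for all of them. This contradicts $P\ge0$, so (v) fails.

Let $K_0=\{d=0\}$, and let $x$ be obtained from $x_1$ by multiplying it by $\zeta<1$ on $K_0$. The measure $\lambda=F(u)m+\delta_{k_0}$ remains a supersolution, with its excess carried by $K_0$. Hence $nd$ remains an equilibrium, and $P(x)=\lambda(K)$ does not depend on $\zeta$.

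Suppose that $p$ solves (\ref{tba}) with $\int p\,dm=\lambda(K)$. Then (\ref{gap}) forces $p=F(u)$ outside $K_0$, so that $\int_{K_0}p\,dm\ge1$. But on $K_0$ we have $p\le F[\ln(\zeta x_1)+\tau\lambda(K)]\le C\zeta\bar x$, which is a contradiction for small $\zeta$. Thus (iv) fails, and with it (iii). This completes the proof of (II).

If (iv) fails, it fails for some $x=\bar xe^v$ with {\it continuous} $v$. To see this, let uniformly bounded continuous $v_j$ tend to $v$ almost everywhere, and suppose that $p_j$ solves (\ref{tba}) for $x_j=\bar xe^{v_j}$ with $\int p_j\,dm=P(x_j)$. Since $p_j\le C\bar x$, a subsequence converges weakly in $L^1$. Then $T^*p_j$ converges pointwise, and the limit $p$ solves (\ref{tba}) for $x$. By (\ref{N}) the equilibria satisfy $\rho_j\le C\bar x$, so
$$
P(x)\ge P(x_j)+\int\rho_j(v-v_j)\,dm\longrightarrow\int p\,dm .
$$
Hence $\int p\,dm=P(x)$, and (iv) would hold for $x$ as well.

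{\it State counting in the Bethe ansatz.} ---
Let now $K$ be a bounded closed interval or the closed line, with $dm=dk/2\pi$, $a=1$ and $t(k,k')=\theta'(k-k')$. The phase shift $\theta$ is odd and twice continuously differentiable, with $\theta$, $\theta'$ and $\theta''$ bounded. For the line we also assume $\theta'(\pm\infty)=0$, and set $t=0$ at infinite arguments. The Bethe equations on a ring of length $L$ are
\begin{equation}
Z(k_j)=2\pi I_j,\qquad Z(k)=Lk-\sum_{l=1}^N\theta(k-k_l),
\label{BA}
\end{equation}
with distinct $I_j\in\mathbb Z+\frac12(N-1)$. A real solution with $k_j\in K$ is called {\it regular} if $Z'>0$ on $K$. This is the usual premise of the Yang--Yang state counting, and is the microscopic form of the condition on $d$.

Let $\Xi_L$ be the sum of $\prod_jx(k_j)$ over all sets $\{I_j\}$ of any size which have a regular solution. If a set has several, we take the supremum of their weights. This does not occur if $\theta'\le0$ or if $\theta'$ is positive semidefinite \cite{uniq}.

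\smallskip
(III) {\it Let $x$ be continuous, with $x(k)\le X(|k|)$ for a bounded, nonincreasing, integrable $X$. If $P(e^\delta x)<\infty$ for some $\delta>0$, then}
\begin{equation}
\lim_{L\to\infty}L^{-1}\ln\Xi_L=P(x).
\label{lim}
\end{equation}

For the upper bound, let $\lambda$ be a least supersolution for $x'=e^\delta x$. The corresponding $u$ is continuous. For a regular solution, $\sum_j(T^*\lambda)(k_j)=\int(L-Z')\,d\lambda$. Since $Z'>0$ and $\lambda\ge F(u)m$,
\begin{equation}
\ln\prod_jx'(k_j)\le LP(x')+\sum_ju(k_j)-\int F(u)\frac{dZ}{2\pi}.
\label{up}
\end{equation}

Fix $0<\eta<\delta/2$. Choose points $b_0<\dots<b_q$ such that $u$ varies by at most $\eta$ on each cell $(b_{i-1},b_i]$, and let $u_i$ be its infimum there. The extreme points are the ends of $K$, or $\pm R$ with $R$ large in the case of the line. For each set $\{I_j\}$ with $N$ elements, pick a regular solution having at least half the supremum of the weights.

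Group these solutions according to the positions of $Z(b_0),\dots,Z(b_q)$ among the allowed values $2\pi I$. As $\theta$ is bounded, there are at most $C(L+N)^{q+1}$ groups. Within a group, the quantum numbers available in each cell are fixed. Their number $M_i$ satisfies $M_i\le1+[Z(b_i)-Z(b_{i-1})]/2\pi$. If $N_i$ of them are occupied, the cells contribute to the exponential of (\ref{up}) at most
$$
Ce^{\eta N}\prod_i\frac{e^{u_iN_i}}{(1+e^{u_i})^{M_i}} .
$$
The sum of this product over all choices of occupied numbers equals one.

It remains to count the particles outside the cells. For a bounded interval there is at most one, at $b_0$. On the line $Z'\le L+\tau N$, so the $j$th quantum number beyond either end ($j=0,1,\dots$) belongs to a momentum $|k|\ge R+2\pi j/(L+\tau N)$. Since $e^u\le CX$, these particles contribute at most
$$
\exp\Big[C+C(L+\tau N)\int_R^\infty X\,dk\Big]\le Ce^{\eta(L+N)}
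$$
for large $R$. Restoring $x=e^{-\delta}x'$, we find
$$
\Xi_L\le Ce^{L[P(x')+\eta]}\sum_N(L+N)^{q+1}e^{(2\eta-\delta)N}.
$$
Let $L\to\infty$, then $\eta\to0$, then $\delta\to0$. The function $P(e^\delta x)$ is convex in $\delta$ and finite near $0$, hence continuous there. This gives $\limsup L^{-1}\ln\Xi_L\le P(x)$.

For the lower bound, let $\rho_*$ be an equilibrium. By (I) it is continuous and at most $Cx$. Take $\rho=c\chi\rho_*$, where $0<c<1$ and $0\le\chi\le1$ is a continuous cutoff with compact support inside $K$. As $\chi\to1$, eventually $h\ge(1-c)/2$. The integrand in $\Phi_x$ is then at least $\rho\ln(hx/\rho)\ge-Cx$. Fatou's lemma and concavity give
$$
\liminf\Phi_x(\rho)\ge\Phi_x(c\rho_*)\ge cP(x).
$$
It thus suffices to prove $\liminf L^{-1}\ln\Xi_L\ge\Phi_x(\rho)$ for continuous, compactly supported $\rho$ with $\min h>0$.

Put $n=\rho/d$, so that $\sup n<1$. We may assume that $1+Tn$ is invertible. Indeed, when $\rho$ is replaced by $c'\rho$, this operator is analytic in $c'\in[0,1]$ and equals $1$ at $c'=0$. By the analytic Fredholm theorem it is singular for only finitely many $c'$.

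The function $z_0(k)=k-\int\theta(k-k')\rho(k')\,dm(k')$ has derivative $d>0$. Let $J\subset K$ be a compact real interval containing the support of $\rho$ in its interior. Let $B$ be a compact interval inside $z_0(J)$ which contains the image of this support. For a finite positive measure $\omega$ on $B$, and $z$ near $z_0$ in $C^1(J)$, consider the equation
\begin{equation}
z(k)-k+\int\theta\big(k-z^{-1}(y)\big)\,d\omega(y)=0 .
\label{fix}
\end{equation}
A similar fixed point problem is used in Ref.~\cite{HD}. Equation (\ref{fix}) is solved by $z_0$ when $\omega=\omega_0$, the image of $\rho m$ under $z_0$. The density of $\omega_0$ is $n(z_0^{-1}(y))/2\pi$.

The derivative in $z$ of the left side of (\ref{fix}) is
$$
e\mapsto e+\int\theta'(\cdot-k_y)\frac{e(k_y)}{z'(k_y)}\,d\omega(y),\qquad k_y=z^{-1}(y).
$$
At $(z_0,\omega_0)$ it equals $1+Tn$. This is invertible on $C^1(J)$, since $Tn$ is compact there and a null vector would extend to one on $K$. The left side and its derivative are jointly continuous in $z\in C^1(J)$ and in $\omega$, with the weak topology for $\omega$. This is because the integrands and their $k$-derivatives are equicontinuous in $y$ for $k\in J$ and $\|e\|_{C^1}\le1$. By the implicit function theorem, (\ref{fix}) has a solution $z$ for all $\omega$ near $\omega_0$, and $z\to z_0$ as $\omega\to\omega_0$.

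Divide $B$ into $\lfloor\sqrt L\rfloor$ equal blocks. In each block $B_i$ choose any $\lfloor L\omega_0(B_i)\rfloor$ of the allowed points $2\pi I/L$. There are $L|B_i|/2\pi+O(1)$ such points, which is enough because $\sup n<1$. For all these choices, $\omega=L^{-1}\sum_j\delta_{2\pi I_j/L}$ tends uniformly to $\omega_0$.

The momenta $k_j=z^{-1}(2\pi I_j/L)$ then solve (\ref{BA}), and $L^{-1}\sum_j\delta_{k_j}\to\rho m$. So $Z'/L\to d$ uniformly on $K$, and the solutions are regular. Each has weight $\exp[L\int\rho\ln x\,dm+o(L)]$. By Stirling's formula the logarithm of their number is, up to $o(L)$,
$$
L\int s(n,1-n)\frac{dy}{2\pi}=L\int s(\rho,h)\,dm .
$$
This proves (III).

Combining (II) and (III), we see that for a stable gas with $\bar x$ as in (III), the Yang--Yang formula gives the limit (\ref{lim}) for all $x=\bar xe^v$ with continuous $v$ if and only if $\delta+\theta'$ obeys the maximum principle.

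{\it Statistical interactions of arbitrary strength.} ---
If $t\le0$, as for the $\delta$-function Bose gas, (\ref{MP}) is trivial. More generally, let $\tau_\pm=\sup_k\int t_\pm\,dm$, where $t_\pm$ are the positive and negative parts of $t$. If $\tau_-<a$, the premise of (\ref{MP}) gives $\sup\rho\le1/(a-\tau_-)$. The gas is then stable, and $T\rho\le\tau_+/(a-\tau_-)$. So (\ref{MP}) holds when $\tau_++\tau_-\le a$.

For comparison, positivity of $d$ is proved in Ref.~\cite{HD}, with $a=1$, when $\sup_k\int|t|\,n\,dm$ is less than $1$ for kernels of one sign and less than $\frac12$ otherwise. The next two examples are subject to no norm bound.

Let $t=\varphi(k-k')$ on the line, where $\varphi$ is continuous, vanishes at infinity, and is convex on each half-axis. An example is $be^{-|k|}$ with any $b>0$. Here a classical argument of potential theory applies. Under the premise of (\ref{MP}), $\rho$ vanishes on the bounded open set $\{T\rho>1\}$. On each component of this set $T\rho$ is therefore convex, and it equals $1$ at the ends. So the set is empty.

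Consider next the pair potential $\alpha(\alpha-1)/\sinh^2r$ with $\alpha\ge1$. Its asymptotic Bethe equations have $a=1$ and the phase shift \cite{S}
$$
\theta(k)=2\,{\rm Im}\,[\ln\Gamma(\alpha+ik/2)-\ln\Gamma(1+ik/2)] .
$$
The kernel $\theta'$ is nonnegative, so the gas is stable \cite{pos}. Its norm $\int\theta'\,dm=\alpha-1$ can be arbitrarily large. The Lorentzians $\ell_c(k)=2c/(c^2+k^2)$ have unit mass and satisfy $\ell_c*\ell_{c'}=\ell_{c+c'}$, with convolutions taken with respect to $m$. The series for the digamma function gives
$$
\theta'=\sum_{j\ge0}(\ell_{2+2j}-\ell_{2\alpha+2j}),\qquad
\theta'-\ell_2*\theta'=\ell_2-\ell_{2\alpha}.
$$
The second relation is of the type used to bring TBA equations to their universal form \cite{Zam}. It implies
$$
T\rho\le\ell_2*(\rho+T\rho).
$$
Suppose that the premise of (\ref{MP}) holds but $M=\max T\rho>1$. Then $\rho+T\rho\le M$ almost everywhere, with strict inequality on $\{\rho>0\}$. At the point of maximum the last formula gives $M<M$. So (\ref{MP}) holds, and (II) and (III) apply at every repulsive coupling.

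On the other hand, scaling up any smooth peaked kernel destroys the principle. Let $\varphi\ge0$ be even, continuous and not identically zero. Let it vanish at infinity and be maximal and differentiable at $0$. Then
$$
2\varphi(y)>\varphi(0)+\varphi(2y)
$$
for some $y>0$. Otherwise $D=\varphi(0)-\varphi$ would satisfy $D(y)/y\le D(2^{-j}y)/(2^{-j}y)\to0$, and $\varphi$ would be constant. Two narrow bumps at $\pm y$, suitably normalized, thus give a bounded $\rho$ with $\varphi*\rho\le1-\kappa$ on its support and $(\varphi*\rho)(0)>1$. For $t=b\varphi(k-k')$ and all large $b$, the distribution $\rho/b$ violates (\ref{MP}).

{\it A gas with a freezing transition.} ---
Take $K=[-\pi,\pi]$, $a=1$ and $\theta=b\sin k$ with $b>0$. Let $\varepsilon_k=-\cos k$ and $\mu=0$, and write $\langle\cdot\rangle=\int\cdot\,dk/2\pi$. Admissible distributions satisfy $\langle\rho\rangle\le\langle d\rangle=1$, so the gas is stable.

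For any $\rho$ we have $T\rho=Y\cos(k-k_0)$, with $Y=b\langle\rho\cos(k-k_0)\rangle\ge0$ for a suitable $k_0$. The premise of (\ref{MP}) says that $\rho\le(1-T\rho)_+$. If $Y>1$, it implies $1<b\langle(\cos k)_+(1-\cos k)\rangle=b(1/\pi-1/4)$. The maximum principle therefore holds for
\begin{equation}
b\le b_c=\frac{4\pi}{4-\pi}.
\label{bc}
\end{equation}

To solve (\ref{new}), put $u=y\cos k$, $\nu=\nu_0\delta_0$ and $d=1-Y\cos k$. From $F(u)-F(-u)=u$ we get $\langle F(u)\cos k\rangle=y/4$ and $\langle F'(u)\cos^2k\rangle=1/4$. The equations become
\begin{equation}
\beta=(1+b/4)\,y+b\nu_0,\qquad Y=\frac{b\,G(y)}{1+b/4},
\label{ex}
\end{equation}
where $G(y)=\langle F'(y\cos k)\cos k\rangle$ increases strictly from $0$ to $1/\pi$. The constraints are $Y\le1$, $\nu_0\ge0$ and $\nu_0(1-Y)=0$.

The value $Y=1$ is reached exactly when $b>b_c$, at the point $y_c$ defined by $G(y_c)=1/4+1/b$. Put $\beta_c=(1+b/4)y_c$. For $\beta\le\beta_c$ we have $\nu_0=0$, and for $\beta>\beta_c$ we have $y=y_c$. By (\ref{newP}),
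\begin{equation}
P=\begin{cases}
\big\langle\ln\big(1+e^{\beta\cos k/(1+b/4)}\big)\big\rangle,&\beta\le\beta_c,\\[3pt]
P(\beta_c)+(\beta-\beta_c)/b,&\beta\ge\beta_c .
\end{cases}
\label{exP}
\end{equation}
Below the critical temperature the state no longer changes. The density of states is $d=1-\cos k$, the energy density is $-1/b$, and the entropy stays constant. The specific heat at fixed $\mu$, which is $\beta^2\partial_\beta^2P$, jumps from $y_c^2G'(y_c)$ to zero. By (II), the threshold (\ref{bc}) is thus sharp. By (III), (\ref{exP}) is also the thermodynamic limit for the regular solutions of (\ref{BA}).

The TBA equation alone gives no sign of this transition. Any solution of (\ref{tba}) has the form $u=y\cos(k-k_1)$, which forces $u=\beta\cos k/(1+b/4)$. The solution is therefore unique and analytic at all temperatures. For $\beta>\beta_c$, however, it has $d(0)<0$. Its pressure is the strictly convex continuation of the first line of (\ref{exP}), and exceeds the true value.

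In conclusion, the equilibrium of a gas with a variable number of single-particle states is given by Eqs.~(\ref{new}) and (\ref{newP}), whatever the strength, sign or symmetry of the nonlocal interaction. For a stable gas these reduce to the equations of Ref.~\cite{I} for all dispersion laws exactly when the bosonic interaction obeys the maximum principle. The same condition is equivalent to positivity of the density of states for all fillings, and to the absence of phase transitions in the sense of (v).

We have not treated a vanishing local term, $a=0$, or unbounded kernels. Statement (III) concerns the regular solutions of the Bethe equations. Whether these exhaust the spectrum of a given Hamiltonian is a separate question, which we have not addressed.

\begin{thebibliography}{99}
\bibitem{uniq} For $\theta'\le0$, (\ref{BA}) is the stationarity condition of the strictly convex Yang--Yang action. For positive semidefinite $\theta'$, take two regular solutions with the same $I_j$ and put $\chi(q)=\#\{\tilde k_j<q\}-\#\{k_j<q\}$. Then $Z-\tilde Z=\int\theta'(\cdot-q)\chi(q)\,dq$, while monotonicity gives $\chi\,(Z-\tilde Z)\le0$. The quadratic form of $\theta'$ thus vanishes on $\chi$, whence $Z=\tilde Z$. The kernels $b\cos k$ with $b>0$ and the hyperbolic kernel with $\alpha\ge1$ are positive semidefinite; the latter has the Fourier transform $(e^{-2|r|}-e^{-2\alpha|r|})/(1-e^{-2|r|})$.
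\bibitem{pos} With $\psi=\Gamma'/\Gamma$, one has $\partial_\alpha\theta'={\rm Re}\,\psi'(\alpha+ik/2)$. The function ${\rm Re}\,\psi'(z)$ is bounded and harmonic for ${\rm Re}\,z\ge\frac12$, and equals $\pi^2/(2\cosh^2\pi q)$ at $z=\frac12+iq$. It is therefore positive. For $t\ge0$ the measure $F(\ln x)m$ is a supersolution, so $P$ is finite.
\end{thebibliography}

\end{document}
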